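\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill$\Box$\medskip}
\def\C{{\mathbb{C}}}
\def\F{{\mathbb{F}}}
\def\PP{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\Zl{{\mathbb{Z}_{(\ell)}}}
\def\SP{{\rm SP}}
\def\ch{{\rm ch}}
\def\mC{{\mathcal{C}}}
\def\D{{\mathcal{D}}}
\def\mS{{\mathcal{S}}}

\begin{document}
\title{Algebraic Cycles of Logarithmic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p\geq q\geq 2$, the inclusion of the Chow variety $C_{p,d}(\PP^{p+q})$
in the space of all effective $p$-cycles is shown to be surjective on all
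homotopy groups once $d\geq 2\log_2 q$. Lawson's theorem gives this for
$d\geq q$. We also follow Bott's factor $(k-1)!$ through the degree
filtration of Lawson and Michelsohn. What remains of it in degree two grows
exactly exponentially in $k$, and the exponential rate in degree $d$ is
$O(d\,2^{-d/2})$.
\end{abstract}

\section{Introduction}

Write $C_{p,d}(\PP^{p+q})$ for the Chow variety of effective complex
$p$-cycles of degree $d$ and codimension $q$. Adding a fixed linear space
raises the degree by one. Lawson \cite{L} proved that the union
$\mC_p(\PP^{p+q})$ over all degrees has the homotopy type of
$K(\Z,2)\times\cdots\times K(\Z,2q)$.

Letting $p$ and $q$ grow instead, by algebraic suspension and linear
inclusion, Lawson and Michelsohn \cite{LM} obtained spaces
$\D(d)=\lim_{p,q}C_{p,d}(\PP^{p+q})$ and the filtration
$$
BU=\D(1)\subset\D(2)\subset\cdots\subset\D(\infty)\simeq
\prod_{k\geq1}K(\Z,2k).
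$$
The inclusion $\D(1)\subset\D(\infty)$ represents the total Chern class.
By Bott's integrality theorem it is multiplication by $(k-1)!$ on
$\pi_{2k}$. Define a positive integer $m(k,d)$ by
$$
{\rm Im}\big(\pi_{2k}(\D(d))\to\pi_{2k}(\D(\infty))=\Z\big)=m(k,d)\,\Z .
$$
Then $m(k,1)=(k-1)!$, the number $m(k,d+1)$ divides $m(k,d)$, and
$m(k,d)=1$ for large $d$.

The study of these maps on homotopy groups was proposed in \cite[\S7]{LM},
where it is asked whether they are injective. Hu \cite{H1} showed that
injectivity fails for $d=2$, and Chen, Hu and Ma \cite{CHM} located the first
rational kernel. This paper is about the cokernel.

\begin{question}\label{ques}
In which degree does a given factor of $(k-1)!$ disappear from $m(k,d)$?
In particular, what degree is needed to represent a generator of
$\pi_{2k}(\D(\infty))$?
\end{question}

Lawson's results \cite{L} give $m(k,d)=1$ for $k\leq d$. The later note
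\cite{H2}, which is not used here, concerns the same range. This range comes
from zero-cycles, and for zero-cycles it is sharp: the class which detects
$\pi_{2k}$ on $\SP^d(\PP^q)$ is the $k$-th power sum in $d$ variables, which is
rationally decomposable when $k>d$. Our first main result says that for
cycles of large dimension the range is at least exponential in $d$.

\begin{theorem}\label{A}
Let $\ell$ be a prime. If $k\leq \ell+\ell^2+\cdots+\ell^{\lceil d/2\rceil}$,
then $\ell$ does not divide $m(k,d)$. In particular,
$\pi_{2k}(\D(d))\to\pi_{2k}(\D(\infty))$ is surjective for
$$k\leq 2^{\lceil d/2\rceil+1}-2.$$
\end{theorem}

For example, every prime $\ell\geq\sqrt k$ has disappeared in degree three,
and degree $39$ is enough for all $k$ up to two million.

By Hu's stability theorem \cite[Theorem 1.3]{H1}, the map
$C_{p,d}(\PP^{p+q})\to\D(d)$ is an isomorphism on $\pi_i$ for
$i\leq\min\{2p+1,2q\}$. Together with Lawson's theorem this gives the
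following statement about the Chow varieties themselves.

\begin{corollary}
If $p\geq q\geq2$ and $d\geq2\log_2q$, then the inclusion
$C_{p,d}(\PP^{p+q})\subset\mC_p(\PP^{p+q})$ is surjective on all homotopy
groups.
\end{corollary}

The second main result describes the cokernel beyond this range. Let $v_\ell$
be the $\ell$-adic valuation.

\begin{theorem}\label{B}
\begin{enumerate}
\item[(a)] For all $k\geq1$ and $d\geq2$,
$$\log m(k,d)\leq 10\,d\,2^{-d/2}\,k .$$
\item[(b)] We have $m(k,2)\leq16^k$, and
$v_\ell(m(k,2))\leq 2k/(\ell^2-1)+1$ for every odd prime $\ell$.
\item[(c)] For every odd prime $\ell$ there is $\varepsilon_\ell>0$ such that
$v_\ell(m(k,2))\geq\varepsilon_\ell k$ for all large $k$.
\end{enumerate}
\end{theorem}

Thus $\log m(k,1)\sim k\log k$, while $\log m(k,2)$ has the exact order $k$.
On the logarithmic scale, almost all of Bott's factorial is lost at the first
step of the filtration. No lower bound is proved here for $d\geq3$. In
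particular, we do not show that the logarithmic degree in Theorem \ref{A} is
necessary.

The upper bounds have two ingredients. In Section \ref{s2} we show that
families of cycles of degree $d$ can carry $d$ independent line bundles,
because each line bundle can be cancelled at the cost of one more linear space.
In Section \ref{s3} we use the fact that the double suspension of
$(\PP^\infty)^d$ has spherical homology classes, nonzero modulo $\ell$, in
dimensions exponential in $d$. This fact belongs to the theory of splittings by
modular representations \cite{C,CK,MW}; we prove the form of it that we need.
Theorem \ref{B} is proved in Sections \ref{s4} and \ref{s5}.

\section{Spheres of cycles from line bundles}\label{s2}

We recall from \cite{L,LM} the Chern classes $c_k\in H^{2k}(\D(d);\Z)$, with
$c_0=d$. They are pulled back from the fundamental classes of $\D(\infty)$, so
$m(k,d)\Z$ is the set of values of $c_k$ on maps $S^{2k}\to\D(d)$. The total
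class $c=\sum c_k$ is additive under addition of cycles. On a family of linear
spaces it is the total Chern class of the quotient bundle.

Let $B$ be a connected finite complex. Addition of cycles gives commutative and
associative operations $[B,\D(d)]\times[B,\D(e)]\to[B,\D(d+e)]$. For
$\xi\in K(B)$, let $\langle\xi\rangle\in[B,\D(1)]$ be the class of a family of
linear spaces whose quotient bundle equals $\xi$ up to trivial summands. Thus
$c\langle\xi\rangle=c(\xi)$, and $\langle0\rangle$ is the constant class.

\begin{lemma}\label{move}
Let $L_1,\dots,L_e,L_1',\dots,L_e'$ be line bundles on $B$ with
$\bigotimes L_i\cong\bigotimes L_i'$. For every $\xi\in K(B)$,
$$\sum_{i=1}^e\langle\xi+L_i\rangle=\sum_{i=1}^e\langle\xi+L_i'\rangle
\quad\hbox{in }[B,\D(e)].$$
\end{lemma}

\bp For large $N$, choose families of hyperplanes $H_i,H_i'\subset\C^N$ with
quotients $L_i,L_i'$. The sums $\sum\PP(H_i)$ and $\sum\PP(H_i')$ are maps from
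$B$ to the projective space of hypersurfaces of degree $e$. They pull back
$\mathcal O(1)$ to $\bigotimes L_i$ and $\bigotimes L_i'$. Since $N$ is large,
they are joined by a homotopy $F_t$.

Represent $\langle\xi\rangle$ by a family of subspaces $V\subset\C^M$. The
algebraic join of $F_t$ with $\PP(V)$ is a homotopy, through cycles of degree
$e$, from $\sum\PP(H_i\oplus V)$ to $\sum\PP(H_i'\oplus V)$.
\qe

Let $H$ be the Hopf bundle on $S^2$ and $\sigma=c_1(H)$. The reduced cohomology
of $S^2\wedge B_+=(S^2\times B)/(*\times B)$ is the subgroup $\sigma H^*(B)$ of
$H^*(S^2\times B)$.

\begin{proposition}\label{family}
For any $x_1,\dots,x_d,y_2,\dots,y_d\in H^2(B;\Z)$ there is a map
$F:S^2\wedge B_+\to\D(d)$ with
$$
F^*c=d+\sigma\,\frac{(1+y_2)\cdots(1+y_d)}{(1-x_1)\cdots(1-x_d)} .
$$
\end{proposition}

\bp Choose line bundles with $c_1(X_i)=-x_i$ and $c_1(Y_i)=y_i$. Set
$$
\xi_j=\sum_{i=j+1}^d(Y_i-X_i)\quad(1\leq j\leq d),\qquad
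\eta_j=\xi_j-X_j+X_j^{\,j}Y_j^{\,1-j}\quad(2\leq j\leq d).
$$
Apply Lemma \ref{move} with $\xi=\xi_j-X_j$ to the identity
$Y_j^{\,j-1}\otimes(X_j^{\,j}Y_j^{\,1-j})=X_j^{\,j}$. It gives
$(j-1)\langle\xi_{j-1}\rangle+\langle\eta_j\rangle=j\langle\xi_j\rangle$.
Since $\xi_d=0$, induction on $j$ yields
\begin{equation}\label{null}
\langle\xi_1\rangle+\langle\eta_2\rangle+\cdots+\langle\eta_d\rangle
=d\langle0\rangle .
\end{equation}

Now take the family on $S^2\times B$ given by
$$\langle\xi_1+(H-1)X_1\rangle+\langle\eta_2\rangle+\cdots+\langle\eta_d\rangle.$$
By (\ref{null}) it is null-homotopic on $*\times B$, so it factors through
$S^2\wedge B_+$ up to homotopy. Again by (\ref{null}), its total class is
$d+c(\xi_1)\big(c((H-1)X_1)-1\big)$. Finally,
$c((H-1)X_1)=1+\sigma/(1-x_1)$.
\qe

Call a class in $H_i(B;\Z)$ \emph{$2$-spherical} if its double suspension lies
in the Hurewicz image of $\pi_{i+2}(S^2\wedge B_+)$. These classes form a
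subgroup, natural in $B$. They are closed under cross products: given
representatives for two such classes, take the composite
$$
S^{2+i+j}\to S^2\wedge B_+\wedge S^j\cong B_+\wedge S^{2+j}
\to B_+\wedge S^2\wedge B'_+ .
$$

Fix a prime $\ell$ and put $B_r=(\PP^\infty)^r$, so that
$H^*(B_r)=\Z[x_1,\dots,x_r]$. We grade homology and cohomology by half the
dimension. The Pontryagin ring $\Gamma_r=H_*(B_r;\Zl)$ is the divided power
algebra inside $\Q[u_1,\dots,u_r]$. Its basis $u^{[a]}=u^a/a!$ is dual to the
monomials $x^a$; here $a!=\prod a_i!$ and $|a|=\sum a_i$.

Let $R_r\subset\Gamma_r$ be the $\Zl$-span of the $2$-spherical classes. By the
preceding paragraph it is a graded subring containing $\Zl[u_1,\dots,u_r]$.
Every integral linear substitution of the variables is induced by a map
$B_r\to B_s$, and so sends $R_r$ into $R_s$. Define a linear form
$$\Lambda:\Gamma_r\to\Zl,\qquad \Lambda(u^{[a]})=1\ \hbox{ for all } a.$$

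\begin{corollary}\label{crit}
Let $r\leq d$, and let $P\in R_r$ be homogeneous of degree $n$. If
$n<k\leq n+d$, then $v_\ell(m(k,d))\leq v_\ell(\Lambda(P))$.
\end{corollary}

\bp We may assume that $r=d$ and, after multiplying by an integer prime to
$\ell$, that $P$ is $2$-spherical. Apply Proposition \ref{family} to
$B=(\PP^{n+1})^d\times(S^2)^{k-n-1}$. Take the $x_i$ to be the hyperplane
classes, $y_2,\dots,y_{k-n}$ to be the generators on the spheres, and the other
$y_i$ to be zero. The class $P\times[S^2]\times\cdots\times[S^2]$ is
$2$-spherical. It gives a map $S^{2k}\to S^2\wedge B_+\to\D(d)$ on which $c_k$
has the value $\Lambda(P)$.
\qe

\section{Proof of Theorem \ref{A}}\label{s3}

The action of matrices splits the suspension of $B_r$ at $\ell$ \cite{C}. The
connectivity of a summand is governed by the first occurrence of a simple
module in the polynomial algebra. For the modules relevant to us, see Carlisle
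and Kuhn \cite{CK} and Minh and Walker \cite{MW}; the latter also mention an
approach of Tri by coefficient functions. We need to know the bottom homology
class as well as its dimension, so we give a direct argument of this kind.

An integer $r\times r$ matrix $g$ defines a self-map of $B_r$ with
$g^*x_i=\sum_jg_{ij}x_j$. Let $\phi$ be a linear form on the space of functions
$M_r(\F_\ell)\to\F_\ell$. Write it as a finite sum $\phi(f)=\sum n_gf(g)$ with
integer matrices $g$ and integers $n_g$. Using the suspension coordinate, form
the self-map
$$\Phi=\sum n_g\,(1\wedge g_+)\quad\hbox{of}\quad S^2\wedge(B_r)_+ .$$
It acts on $\Gamma_r$ and on $\F_\ell[x_1,\dots,x_r]$. The polynomial
$\Phi^*x^b$ is obtained by applying $\phi$ to the coefficients of $g^*x^b$,
regarded as functions of $g$.

\begin{lemma}\label{tel}
Let $n\geq1$, and suppose that $\Phi^*x^b=0$ modulo $\ell$ whenever $|b|<n$. If
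$P\in\Gamma_r$ has degree $n$, then $\Phi_*^NP\in R_r$ for all large $N$.
\end{lemma}

\bp Make $\Phi$ cellular, and let $Y$ be the $2n$-skeleton of
$S^2\wedge(B_r)_+$. All cells have even dimension. By the relative Hurewicz
theorem, the degree $n$ part of $R_r$ is the kernel of the boundary map
$$\partial:(\Gamma_r)_n\to\pi_{2n+1}(Y)\otimes\Zl .$$
This map commutes with $\Phi$. Its image is torsion, since $R_r$ contains
$\Zl[u_1,\dots,u_r]$.

The mapping telescope of $\Phi|_Y$ is simply connected and has zero reduced
homology modulo $\ell$. So $\ell$ acts invertibly on its reduced integral
homology, and hence on its homotopy groups. Therefore every $\ell$-power
torsion element of $\pi_*(Y)$ is killed by a power of $\Phi$. In particular
$\partial\Phi_*^NP=0$ for large $N$.
\qe

The functions on $M_r(\F_\ell)$ have a basis of \emph{reduced} monomials $g^A$,
those with $0\leq A_{ij}\leq\ell-1$. A polynomial is brought to reduced form by
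the relations $g_{ij}^\ell=g_{ij}$.

Let $a=(a_1\geq\cdots\geq a_r\geq0)$. Let $\lambda_i$ be the sum of the digits
of $a_i$ in base $\ell$, and put $\lambda_i=0$ for $i>r$. Call $a$
\emph{regular} if
\begin{enumerate}
\item[(i)] $a_i$ is the least nonnegative integer with digit sum $\lambda_i$;
\item[(ii)] $\lambda_i-\lambda_{i+1}\leq\ell-1$ for all $i$;
\item[(iii)] for each $t\geq0$, at most one index $i$ satisfies
$t(\ell-1)<\lambda_i<(t+1)(\ell-1)$.
\end{enumerate}

\begin{proposition}\label{spike}
If $a$ is regular, then $R_r$ contains a homogeneous element congruent to
$u^{[a]}$ modulo $\ell\Gamma_r$.
\end{proposition}

\bp We may assume $a\neq0$. Put $A_{ij}=\lambda_{i+j-1}-\lambda_{i+j}$. By (i)
and (ii) the monomial $g^A$ is reduced, and its degree in the $i$-th row of $g$
is $\lambda_i$. Let $\phi(f)$ be the coefficient of $g^A$ in the reduced form of
$f$.

Let $b_i=\sum_tb_{it}\ell^t$ be expansions in base $\ell$. For
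$g\in M_r(\F_\ell)$,
\begin{equation}\label{digits}
g^*x^b=\prod_t\prod_i\Big(\sum_jg_{ij}x_j^{\ell^t}\Big)^{b_{it}} .
\end{equation}
The coefficients on the right have degree $\sum_tb_{it}$ in the $i$-th row, and
reduction does not raise degrees. So $\Phi^*x^b\neq0$ forces
$\sum_tb_{it}\geq\lambda_i$, and then $b_i\geq a_i$ by (i). Hence $\Phi^*$ kills
every monomial of degree at most $|a|$ other than $x^a$.

We now compute the coefficient of $x^a$ in $g^*x^a$. Let $\mu_t=(a_{it})_i$ be
the vector of $t$-th digits. A contribution to this coefficient in
(\ref{digits}) is given by exponent vectors $\nu_t$ with $|\nu_t|=|\mu_t|$ and
$\sum\ell^t\nu_t=a$. Reduction modulo $\ell$ shows that $\nu_0\geq\mu_0$ in each
entry, so $\nu_0=\mu_0$. By induction $\nu_t=\mu_t$ for all $t$. The coefficient
is therefore the product over $t$ of the coefficients of $x^{\mu_t}$ in
$g^*x^{\mu_t}$.

By (i) and (iii), each $\mu=\mu_t$ has the form
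$(\ell-1,\dots,\ell-1,s,0,\dots,0)$. Let $M_i$ be the leading principal
$i\times i$ minor of $g$, with $M_0=1$. We claim that the coefficient of $x^\mu$
in $g^*x^\mu$ is the polynomial $\prod_iM_i^{\mu(i)-\mu(i+1)}$, where $\mu(i)$
is the $i$-th entry and $\mu(r+1)=0$.

To see this, work over the field $\F_\ell(g_{ij})$ and modulo
$(x_1^\ell,\dots,x_r^\ell)$, where every linear form has zero $\ell$-th power.
Adding to a row of $g$ a multiple of an earlier row then leaves $g^*x^\mu$
unchanged. Such operations make $g$ upper triangular with diagonal entries
$M_i/M_{i-1}$, and the claim follows.

So the coefficient of $x^a$ in $g^*x^a$ is the function
$\prod_iM_i^{\lambda_i-\lambda_{i+1}}$. Give $g_{ij}$ the weight $ij$. The
antidiagonal term is the unique term of least weight in $M_i$. Hence $g^A$
occurs in this product with coefficient $\pm1$. No other term reduces to $g^A$,
because all terms have the same total degree.

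We have shown that $\Phi_*u^{[a]}\equiv\pm u^{[a]}$ modulo $\ell\Gamma_r$.
Lemma \ref{tel} completes the proof.
\qe

\noindent{\bf Proof of Theorem \ref{A}.}\hspace{2mm}
Every $k\geq1$ has an expansion
\begin{equation}\label{exp}
k=e_0+e_1\ell+\cdots+e_N\ell^N,\qquad 1\leq e_t\leq\ell .
\end{equation}
Split $k$ into parts as follows. At level $0$ take the part $e_0$. At each level
$t=1,\dots,N$ take the part $\ell^t$, and also the part $(e_t-1)\ell^t$ if
$e_t>1$. There are $r\leq2N+1$ parts. Subtract one from each and arrange the
results in decreasing order, to get $a$ with $|a|=k-r$.

The digit sums are $e_0-1$ at level $0$, and $t(\ell-1)$ and possibly
$t(\ell-1)+e_t-2$ at level $t$. Each entry of $a$ has the form $(s+1)\ell^t-1$
with $0\leq s<\ell$. So $a$ is regular. Proposition \ref{spike} gives
$P\in R_r$ of degree $k-r$ with $\Lambda(P)\equiv1$ modulo $\ell$. By Corollary
\ref{crit}, $\ell$ does not divide $m(k,d)$ when $d\geq2N+1$.

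If $k\leq\ell+\cdots+\ell^{\lceil d/2\rceil}$, then $N\leq\lceil d/2\rceil-1$,
so $d\geq 2N+1$.
\qe

\section{The upper bounds in Theorem \ref{B}}\label{s4}

\begin{lemma}\label{delta}
For odd $\ell$, the class $\delta(u_1,u_2)=(u_1^\ell u_2-u_1u_2^\ell)/\ell$
belongs to $R_2$.
\end{lemma}

\bp Note that $\delta\in\Gamma_2$. Let $\phi(f)$ be half the difference of the
coefficients of $g_{11}g_{22}$ and $g_{12}g_{21}$ in the reduced form of $f$.
Reduction preserves the degree in each row modulo $\ell-1$, and does not raise
it. So if $|b|\leq\ell$ and $\Phi^*x^b\neq0$, then $b=(1,1)$. But the
coefficients of $g^*(x_1x_2)$ are $g_{11}g_{21}$, $g_{12}g_{22}$ and
$g_{11}g_{22}+g_{12}g_{21}$, and $\phi$ kills all three. By Lemma \ref{tel},
$\Phi_*^N\delta\in R_2$ for large $N$.

Modulo $\Z[u_1,u_2]$ we have $g_*\delta\equiv\det(g)\,\delta$. Since
$\phi(\det)=1$, it follows that
$\Phi_*^N\delta-\delta\in\Z[u_1,u_2]\subset R_2$.
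\qe

\noindent{\bf Proof of Theorem \ref{B}(b).}\hspace{2mm}
For $P\in\Gamma_2$ of degree $k-1$, the beta integral gives
$\Lambda(P)=k!\int_0^1P(t,1-t)\,dt$. Let $\ell$ be odd, and write
$k-1=j(\ell+1)+s$ with $0\leq s\leq\ell$. By Lemma \ref{delta}, the ring $R_2$
contains $P=\delta(u_1,u_1+u_2)^j(u_1+u_2)^s$. We find
$$
\Lambda(P)=\frac{k!}{\ell^j}\int_0^1(t^\ell-t)^j\,dt
=\pm\frac{k!}{\ell^j}\cdot
\frac{j!\,(\ell-1)^j}{\prod_{i=0}^j\big(j+1+i(\ell-1)\big)} .
$$
The last denominator is a product of $j+1$ consecutive terms of an arithmetic
progression with difference prime to $\ell$. Its valuation is therefore at
least $v_\ell(j!)$. By Corollary \ref{crit},
$$
v_\ell(m(k,2))\leq v_\ell(k!)-j\leq\frac{k-1}{\ell-1}-\frac{k-1}{\ell+1}+1
\leq\frac{2k}{\ell^2-1}+1 .
$$

Since $m(k,2)$ divides $(k-1)!$, its $2$-part is at most $2^k$ and its prime
factors are less than $k$. The product of the primes less than $k$ is at most
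$4^k$. Also
\begin{equation}\label{zeta}
\sum_\ell\frac{\log\ell}{\ell^2-1}=-\frac{\zeta'(2)}{\zeta(2)}<0.57,
\end{equation}
so the sum over odd primes is less than $0.34$. Hence
$m(k,2)\leq2^k\,4^k\,e^{0.68k}\leq16^k$.
\qe

\noindent{\bf Proof of Theorem \ref{B}(a).}\hspace{2mm}
For $2\leq d\leq6$ the bound follows from (b). Let $d\geq7$ and
$\rho=\lfloor(d-1)/2\rfloor\geq3$. Fix a prime $\ell$ dividing $m(k,d)$, and
expand $k$ as in (\ref{exp}). By the proof of Theorem \ref{A}, $N>\rho$. We keep
the variables of the top $\rho$ levels and merge all the others into one.

Start with the element constructed in that proof. For each part of level at most
$N-\rho$, multiply it by one new variable. Write $u=(u_1,\dots,u_r)$ for the
variables of level greater than $N-\rho$, so that $1\leq r\leq2\rho$, and write
$w$ for all the remaining variables. We obtain a homogeneous element
$$
P=\sum P_{a',b'}\,u^{[a']}w^{[b']}\equiv u^{[a]}w^{[b]}\pmod\ell
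$$
in the span of the $2$-spherical classes. Its degree is $k-r$, and
$$
1\leq\beta:=|b|=\sum_{t\leq N-\rho}e_t\ell^t\leq2\ell^{N-\rho+1}
\leq2k\ell^{1-\rho}.
$$

Substitute $w_i=t_iu_0$ with integers $t_i$. The result lies in $R_{r+1}$, and
$r+1\leq d$. The value of $\Lambda$ on it is
$$
f(t)=\sum P_{a',b'}\,\frac{|b'|!}{b'!}\,t^{b'} ,
$$
a polynomial of degree at most $k$. By Corollary \ref{crit}, all values of $f$
at integer points have valuation at least $v_\ell(m(k,d))$. On the other hand,
$\partial^bf(0)=\beta!\sum_{a'}P_{a',b}$ has valuation exactly
$v_\ell(\beta!)$.

Let $\Delta_i$ be the forward difference operators. On polynomials,
$\partial_i=\log(1+\Delta_i)$. So $\partial^bf(0)$ is a sum of terms
$$
\pm\frac{\Delta_{i_1}^{j_1}\cdots\Delta_{i_\beta}^{j_\beta}f(0)}
{j_1\cdots j_\beta},\qquad j_1+\cdots+j_\beta\leq k .
$$
Here $j_1\cdots j_\beta\leq(k/\beta)^\beta$. It follows that
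$v_\ell(m(k,d))\leq v_\ell(\beta!)+\beta\log_\ell(k/\beta)$. The function
$\beta(1+\log(k/\beta))$ increases on $(0,k]$, so
$$
v_\ell(m(k,d))\log\ell\leq\beta\big(1+\log(k/\beta)\big)
\leq2k\rho\,\ell^{1-\rho}\log\ell
\leq16k\rho\,2^{-\rho}\,\frac{\log\ell}{\ell^2} .
$$
Now sum over $\ell$, using (\ref{zeta}) and $\rho\,2^{-\rho}\leq d\,2^{-d/2}$.
\qe

\section{An integrality theorem for cycles of degree two}\label{s5}

In this section we prove Theorem \ref{B}(c). The prime $\ell$ is odd,
$v=v_\ell$, and the constants in $O(\cdot)$ depend only on $\ell$. We convert
$K$-theoretic integrality into a condition on homogeneous polynomials, a device
familiar from the stable homotopy of $BU$ \cite{BCRS}.

\begin{lemma}\label{poly}
For each $r$ there is $\eta>0$ with the following property. If
$Q\in\Zl[u_1,\dots,u_r]$ is homogeneous of degree $n$ and not divisible by
$\ell$, then $v(\Delta^bQ(0))=v(b!)$ for some $b$ with
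$|b|\leq(1-\eta)n+r\ell$.
\end{lemma}

\bp Put $\alpha_1=0$ and $\alpha_r=1/(1+\ell-\ell\alpha_{r-1})$. By induction
$\alpha_r<1/\ell$. We claim that if a nonzero form $\bar Q$ of degree $n$ over
$\F_\ell$ has multiplicity at least $s$ at every point of $\F_\ell^r$, then
$s\leq\alpha_rn$.

This is clear for $r=1$. For $r>1$, write $\bar Q=u_1^jQ'$ with $Q'$ not
divisible by $u_1$. Restricting $Q'$ to $u_1=0$ gives
$s-j\leq\alpha_{r-1}(n-j)$. A nonzero polynomial with multiplicity at least $s$
at every point of $\F_\ell^{r-1}$ has degree at least $\ell s$, by the
Schwartz--Zippel lemma with multiplicities \cite{DKSS}. So restricting to
$u_1=1$ gives $\ell s\leq n-j$. Eliminating $j$ proves the claim.

The numbers $\Delta^bQ(0)/b!$ are the coefficients of $Q$ in the $\Zl$-basis of
falling factorials $\prod_iu_i(u_i-1)\cdots(u_i-b_i+1)$. Choose a unit
coefficient with $|b|$ minimal. Then $Q$ modulo $\ell$ has multiplicity at least
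$|b|/\ell-r$ at every point of $\F_\ell^r$. Take $\eta=1-\ell\alpha_r$.
\qe

Let $\mS=\Zl[e_1,e_2,\dots]$ be the ring of symmetric functions. For $g\in\mS$
and a virtual bundle $z$ of rank zero, define $g(z)$ by substituting $c_i(z)$ for
$e_i$. Let $J_a\subset\mS$ be the kernel of the substitution
\begin{equation}\label{super}
\sum e_it^i\mapsto\prod_{i=1}^a\frac{1+x_it}{1+y_it} .
\end{equation}
We use two facts about hook Schur functions (\cite{BR};
\cite[I.3, Example 23]{M}). First, $J_a$ is spanned by the Schur functions whose
Durfee square has side greater than $a$. Second, (\ref{super}) induces an
isomorphism
\begin{equation}\label{layer}
J_{a-1}/J_a\cong\Pi\cdot\Zl[x,y]^{S_a\times S_a},\qquad
\Pi=\prod_{i,j=1}^a(x_i-y_j).
\end{equation}
By Giambelli's formula, a Schur function with Durfee square of side $s$ is an
$s\times s$ determinant whose $2\times2$ minors lie in $J_1$. Laplace expansion
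therefore gives $J_5\subset J_1^3$.

Let $E$ be the ring homomorphism from $\mS$ to the completion of $\mS\otimes\Q$
which replaces each Chern root $x$ by $e^x-1$. In terms of the
$\gamma$-operations,
\begin{equation}\label{gamma}
(Eg)(z)=\ch\,g(\gamma^1z,\gamma^2z,\dots).
\end{equation}
Under (\ref{super}), $E$ replaces $x_i,y_i$ by $e^{x_i}-1,e^{y_i}-1$. In
particular it preserves the completed rational span of each $J_a$. If $g\in\mS$
has degree $j$, then the degree $k$ part of $Eg$ has valuation at least
$-(k-j)/(\ell-1)$, because $v(i!)\leq(i-1)/(\ell-1)$.

\begin{proposition}\label{alg}
There is $\varepsilon>0$ with the following property. Let $\mu:J_1\to\Q$ be a
linear form which vanishes outside degree $k$, extended to the completion of
$J_1\otimes\Q$. If $\mu(J_5)=0$ and $\mu(EJ_1)\subset\Zl$, then
$v(\mu(g))\geq\varepsilon k-O(\log k)$ for all $g\in J_1$.
\end{proposition}

\bp Choose $\eta$ as in Lemma \ref{poly} for all $r\leq10$, and put
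$\varepsilon=\eta/(\ell-1)$. Let $2\leq a\leq5$, and suppose that
$v(\mu(g))\geq\kappa$ on $J_a$, where $\kappa=\infty$ is allowed. By downward
induction on $a$, it is enough to prove that
$$v(\mu(g))\geq\min\{\varepsilon k,\kappa\}-O(\log k)\quad\hbox{on }J_{a-1}.$$

Let $\mu'$ agree with $\mu$ on the Schur functions in $J_a$ and vanish on the
other Schur functions. Its values on $\mS$ have valuation at least $\kappa$, and
$\mu-\mu'$ defines a linear form on (\ref{layer}). For a power series $h$ in the
$2a$ variables $T=(x,y)$, let $h^\natural$ be the sum of its transforms under
$S_a\times S_a$, and put
$$\nu(h)=(\mu-\mu')(\Pi h^\natural).$$

Fix a multi-index $b$, and truncate above degree $k$ the series
$$
\Pi\cdot(T^b)^\natural\cdot
\prod_{i,j}\frac{\log(1+x_i)-\log(1+y_j)}{x_i-y_j}.
$$
By (\ref{layer}) the result lifts to an element $g\in J_{a-1}\otimes\Q$ with no
terms of degree less than $|b|$ and with valuation at least $-a^2\log_\ell k$.
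Through degree $k$, the image of $Eg$ is $\Pi\cdot((e^T-1)^b)^\natural$.
Estimating $\mu(Eg)$ and $\mu'(Eg)$ separately, we get
\begin{equation}\label{est}
v\big(\nu((e^T-1)^b)\big)\geq
\min\Big\{0,\ \kappa-\frac{k-|b|}{\ell-1}\Big\}-O(\log k).
\end{equation}

The polynomial $P(u)=\nu(e^{u\cdot T})$ is homogeneous of degree $k-a^2$, and
$\Delta^bP(0)=\nu((e^T-1)^b)$. If $P=0$, then $\mu=\mu'$ on $J_{a-1}$ and we are
done. Otherwise write $P=\ell^sQ$ with $Q$ as in Lemma \ref{poly}, and let $b$
be given by that lemma. Since $v(b!)\leq|b|/(\ell-1)$, inequality (\ref{est})
gives
$$
s+\frac k{\ell-1}\geq\min\Big\{\frac{k-|b|}{\ell-1},\kappa\Big\}-O(\log k)
\geq\min\{\varepsilon k,\kappa\}-O(\log k).
$$
For a multi-index $b'$ with $|b'|=k-a^2$, the number $\nu(T^{b'})$ is $b'!$
times a coefficient of $P$, and $v(b'!)\geq k/(\ell-1)-O(\log k)$. So $\nu$
satisfies the required bound on $\Zl[T]$. Finally $h^\natural=(a!)^2h$ for
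invariant $h$, so the bound holds for $\mu-\mu'$, and hence for $\mu$.
\qe

We now turn to the Chow variety $X=C_{p,2}(\PP^{p+q})$ with $p,q>k$. We use its
decomposition into pairs of linear spaces and quadrics
(\cite[\S2]{H1}, \cite[\S3]{CHM}).

Let $G$ be the Grassmannian of $p$-planes, and let $\pi:G\times G\to X$ be
addition. Let $A$ be the space of pairs consisting of a $(p+1)$-plane and a
quadric hypersurface in it. Let $Z$ be the space of triples consisting of a
$(p+1)$-plane and two ordered hyperplanes in it. Let $\tau$ exchange the two
$p$-planes, on $G\times G$ and on $Z$. Then $X$ is the pushout of
$$\SP^2(G)\longleftarrow Z/\tau\ \hookrightarrow\ A .$$

On $Z$, the two quotient bundles of $G\times G$ become $Q_i=U+L_i$. Here $U$ is
the quotient bundle of the $(p+1)$-plane, and $L_1,L_2$ are line bundles, with
first Chern classes $x_1,x_2$. The bundles $U$ and $L_1L_2$ come from $A$. The
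latter is the pull-back of $\mathcal O(1)$ on this projective bundle.

\begin{lemma}\label{desc}
The map $\pi^*$ is injective on $H^{2j}(X;\Q)$ for $j\leq k$. In both
$H^*(-;\Q)$ and $K(-)\otimes\Zl$, a $\tau$-invariant class on $G\times G$ whose
pull-back to $Z$ comes from $A$ lies in the image of $\pi^*$.
\end{lemma}

\bp Since $2$ is invertible, both theories take the quotient of a finite
$\Z/2$-complex to the invariants. (This holds for orbits, and follows in general
by induction on cells.) The second assertion is then the exactness of the
Mayer--Vietoris sequence.

As $Z/\tau$ has no odd rational cohomology, the same sequence embeds $H^{2j}(X)$
in $H^{2j}(\SP^2G)\oplus H^{2j}(A)$. In our range, $H^*(A)\to H^*(Z)$ is the
inclusion of polynomial rings
$\Q[c_i(U),x_1+x_2]\subset\Q[c_i(U),x_1,x_2]$. So a class on $X$ which vanishes
on $\SP^2G$ also vanishes on $A$, and is zero.
\qe

\noindent{\bf Proof of Theorem \ref{B}(c).}\hspace{2mm}
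Every element of $\pi_{2k}(\D(2))$ is represented by a map $S^{2k}\to X$ with
$p,q>k$. We ignore cohomology above dimension $2k$, and regard
$H^{even}(X;\Q)$ as a subring of $H^*(G\times G;\Q)$. Let $D$ be evaluation on
the sphere. It kills any product of two classes of positive degree on $X$. By
Bott's theorem it takes values in $\Zl$ on $\ch(K(X)\otimes\Zl)$. We must bound
$v(D(c_k))$ from below.

Put $z=Q_1-Q_2$. The substitution $z\mapsto-z$ defines an involution of $\mS$
which preserves each $J_a$ and commutes with $E$. Let $g^+$ be the invariant
part of $g$. For $g\in J_1$, the classes $g^+(z)$ and
$g^+(\gamma^1z,\gamma^2z,\dots)$ are $\tau$-invariant and vanish on $Z$. By
Lemma \ref{desc} they come from $X$. So we may define
$$\mu(g)=D(g^+(z)),\qquad g\in J_1,$$
and $\mu(EJ_1)\subset\Zl$ by (\ref{gamma}).

If a product of three eigenvectors of the involution is invariant, then one
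factor is invariant, and so is the product of the other two. Hence
$(J_1^3)^+\subset(J_1^+)^2$, and $\mu(J_5)=0$. Thus Proposition \ref{alg}
applies to $\mu$.

It remains to relate $c_k$ to $\mu$. Using the Adams operation $\psi^2$, put
$$\theta=\psi^2Q_1+\psi^2Q_2-z^2,\qquad w=\sum w_i=c(\theta)^{1/2}.$$
On $Z$ we have $\theta=2\psi^2U+2L_1L_2$. So $\theta$ comes from
$K(X)\otimes\Zl$, and the $w_i$ lie in $H^*(X;\Q)$. Moreover
$$2D(w_k)=\pm(k-1)!\,D(\ch\,\theta)\in(k-1)!\,\Zl .$$
On $Z$ we also have
$$2w=c(\psi^2U)(2+2x_1+2x_2)=c(\psi^2Q_1)+c(\psi^2Q_2)=\sum_i2^ic_i .$$
Hence $2^kc_k-2w_k$ vanishes on $Z$.

Modulo decomposables in $H^*(G\times G;\Zl)$, we have
$2w_i\equiv2^i(c_i(Q_1)+c_i(Q_2))$ and $c_i(z)\equiv c_i(Q_1)-c_i(Q_2)$. So the
$w_i$ and $c_i(z)$, $i\geq1$, are polynomial generators in our range. There is
therefore a unique expression
$$2^kc_k-2w_k=\sum_\alpha w^\alpha g_\alpha(z),\qquad g_\alpha\in\mS .$$
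Each $g_\alpha$ is invariant, because the left side and the $w_i$ are
$\tau$-invariant. Each $g_\alpha$ lies in $J_1$, because the left side vanishes
on $Z$, where $w_1,w_2,\dots,x_1,x_2$ are algebraically independent in our
range. So every term with $\alpha\neq0$ is a product of two classes of positive
degree on $X$. We conclude that
$$2^kD(c_k)=2D(w_k)+\mu(g_0).$$
By Proposition \ref{alg},
$$v(D(c_k))\geq\min\big\{v((k-1)!),\ \varepsilon k-O(\log k)\big\}.$$
The right side does not depend on the sphere, and it is at least
$\varepsilon k/2$ for large $k$.
\qe

\begin{thebibliography}{DKSS}

\bibitem[BCRS]{BCRS} A. Baker, F. Clarke, N. Ray and L. Schwartz,
{\sl On the Kummer congruences and the stable homotopy of $BU$.}
Trans. Amer. Math. Soc. 316 (1989), 385--432.

\bibitem[BR]{BR} A. Berele and A. Regev,
{\sl Hook Young diagrams with applications to combinatorics and to
representations of Lie superalgebras.} Adv. Math. 64 (1987), 118--175.

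\bibitem[C+]{C} D. Carlisle, P. Eccles, S. Hilditch, N. Ray, L. Schwartz,
G. Walker and R. Wood, {\sl Modular representations of $GL(n,p)$, splitting
$\Sigma(\C P^\infty\times\cdots\times\C P^\infty)$, and the $\beta$-family as
framed hypersurfaces.} Math. Z. 189 (1985), 239--261.

\bibitem[CK]{CK} D. Carlisle and N. Kuhn,
{\sl Subalgebras of the Steenrod algebra and the action of matrices on truncated
polynomial algebras.} J. Algebra 121 (1989), 370--387.

\bibitem[CHM]{CHM} Y. Chen, W. Hu and D. Ma,
{\sl Poincar\'e series of degree-two Chow varieties.} arXiv:2610.39498.

\bibitem[DKSS]{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan,
{\sl Extensions to the method of multiplicities, with applications to Kakeya
sets and mergers.} SIAM J. Comput. 42 (2013), 2305--2328.

\bibitem[H1]{H1} W. Hu, {\sl Algebraic cycles of a fixed degree.}
arXiv:0810.2840.

\bibitem[H2]{H2} W. Hu, {\sl Notes on algebraic cycles and homotopy theory.}
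arXiv:0811.4420.

\bibitem[L]{L} H. B. Lawson, {\sl Algebraic cycles and homotopy theory.}
Ann. of Math. 129 (1989), 253--291.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn,
{\sl Algebraic cycles, Bott periodicity, and the Chern characteristic map.}
Proc. Sympos. Pure Math. 48 (1988), 241--263.

\bibitem[M]{M} I. G. Macdonald, {\sl Symmetric functions and Hall polynomials.}
Second edition, Oxford University Press, 1995.

\bibitem[MW]{MW} P. A. Minh and G. Walker,
{\sl Linking first occurrence polynomials over $\F_p$ by Steenrod operations.}
Algebr. Geom. Topol. 2 (2002), 563--590.

\end{thebibliography}
\end{document}
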